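\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\K{\mathbb{K}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ad}{\operatorname{ad}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\title{\bf Computable filters for discretized diffusion processes: necessary and sufficient conditions.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a stationary one-dimensional diffusion observed with noise at discrete times. Several sufficient conditions are known for the filter to be a finite combination of parametric distributions. We prove a converse, and determine all signals having such a filter of polynomial size, under a regularity condition on the parameter. Besides the Ornstein-Uhlenbeck, Cox-Ingersoll-Ross and Wright-Fisher diffusions, they are the rational deformations of these processes attached to exceptional orthogonal polynomials. Each of them has computable filters of linear size. For filters without a moving parameter, the regularity condition is automatic and the observation laws are characterized as well. A new model is solved explicitly.
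\end{abstract}

\noindent{\bf Running title:} Classification of computable filters.

\section{Introduction}

In a hidden Markov model, an unobserved chain $(x_n)$ drives observations $(y_n)$ which are conditionally independent, $y_n$ having density $f_{x_n}(y)$. We are concerned with the case where $x_n=X_{n\Delta}$ is sampled from a one-dimensional diffusion. The conditional laws of the signal given the observations obey a simple recursion, which can seldom be carried out exactly.

Filters with a fixed number of parameters are rare (see Sawitzki (1981), Runggaldier and Spizzichino (2001)). Chaleyat-Maurel and Genon-Catalot (2006) allowed this number to grow. Their Theorem 2.1 gives sufficient conditions for the filters to be finite mixtures $\sum_i\alpha_i\nu^i_\theta$. It applies to the Ornstein-Uhlenbeck and Cox-Ingersoll-Ross diffusions, and the same authors treated the Wright-Fisher diffusion in 2009. Papaspiliopoulos and Ruggiero (2014) obtained more general sufficient conditions from duality with a death process. They reserved the word \emph{computable} for filters of polynomial cost, and raised the questions of which other models are computable and what structure they share. Their approach was developed by Kon Kam King et al.\ (2021, 2024). To our knowledge no converse is available, and the ergodic one-dimensional diffusions known to have such filters reduce to the three classical ones.

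In this paper we answer both questions for ergodic diffusions in dimension one. We give conditions (F1)--(F4) on a filter system, which the classical examples satisfy. We show (Theorem \ref{main}) that a signal has such a system if and only if, after a change of variable, it is a \emph{Darboux diffusion}. This means that its diffusion coefficient is a classical one, and that its stationary density is $\pi_0r^2$, where $\pi_0$ is a Gaussian, Gamma or Beta density and $r$ is a rational function subject to local conditions at its zeros and poles. The classical models correspond to $r=1$. In particular, the three classical signals are not the only ones, and whenever polynomial size is possible for a signal, so is linear size.

Darboux diffusions themselves are not new. They come from the exceptional orthogonal polynomials of G\'omez-Ullate, Kamran and Milson (2009), and examples were studied by Chou and Ho (2013). Garc\'{\i}a-Ferrero, G\'omez-Ullate and Milson (2019) proved that exceptional systems are Darboux transforms of classical ones, whence the name. Our construction of filters uses the ring of multipliers behind the recurrence relations of these polynomials (Dur\'an (2015), G\'omez-Ullate et al.\ (2016)). For the converse we borrow two ideas from the bispectral problem. One is the use of commutator identities, or ad-conditions (Duistermaat and Gr\"unbaum (1986), Reach (1988)). The other is the description of trivial monodromy by invariant spaces of Laurent series (Chalykh (1998)). Recent work in that area (Bono Parisi, Gr\"unbaum and Zurri\'an (2026), Castillo (2026)) starts from polynomial eigenfunctions and a recurrence of fixed length. Here neither is given, and both have to be derived.

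Section \ref{cond} states the conditions and the main theorem. Necessity is proved in Section \ref{nec}, and the filters are constructed in Section \ref{suf}. Section \ref{ex} gives explicit formulae for a deformed Cox-Ingersoll-Ross signal. Section \ref{concl} lists what remains open. Three technical proofs are in the Appendix.

\section{Necessary and sufficient conditions for computable filters.}\label{cond}

\subsection{The filtering-prediction algorithm.}

The signal $(X_t)$ lives on an interval with interior $I$ and has generator $L=a\partial^2+b\partial$, where $a>0$ and $b$ are $C^\infty$ on $I$. It is positive recurrent, is instantaneously reflected at any accessible end, and starts from its stationary density $\pi$. We use the following standard facts (see e.g.\ It\^o and McKean (1965)). The operator $Lg=\pi^{-1}(a\pi g')'$ is self-adjoint and nonpositive on $L^2(\pi)$, and its eigenvalues are simple. A smooth $g$ is in its domain if and only if $g$, $\sqrt a\,g'$ and $Lg$ are in $L^2(\pi)$ and the flux $a\pi g'$ tends to $0$ at both ends. The transition density is positive on $I\times I$.

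The densities $f_x(y)$, taken with respect to a measure $\mu(dy)$, are continuous in $x$. Write $f^y$ for the function $x\mapsto f_x(y)$. The observations are \emph{informative} if $f^y$ is nonconstant for all $y$ in a set of positive measure.

We describe laws by their densities with respect to $\pi$. By reversibility, the updating and prediction steps are
$$
h\mapsto \frac{f^yh}{\int f^yh\,\pi},\qquad h\mapsto Ph,\qquad\text{where } P=e^{\Delta L}.
$$

\subsection{The conditions.}

Let $\Theta\subset\R^p$ be open, with $p\ge0$. Let $\theta\mapsto h_i(\theta)$, $i\in\N$, be $C^\infty$ maps into the real space $L^2(\pi)$, and let $D_0\le D_1\le\dots$ be integers. Set
$$
E^n_\theta=\operatorname{span}\{h_i(\theta),\ i<D_n\}.
$$
We say that an inclusion below holds \emph{smoothly} if the image of each $h_i(\theta)$, $i<D_n$, is a combination of the generators of the target space with $C^\infty$ coefficients. A \emph{computable filter system} is a family satisfying the following conditions for all $n$ and $\theta$.

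\begin{itemize}
\item[(F1)] For each $y$, there are an integer $c(y)$ and a map $T_y:\Theta\to\Theta$ such that $f^yE^n_\theta\subset E^{n+c(y)}_{T_y(\theta)}$.
\item[(F2)] There is a $C^\infty$ map $\tau:\Theta\to\Theta$ such that $PE^n_\theta\subset E^n_{\tau(\theta)}$ smoothly. It has a fixed point $\theta_*$ with $1\in E^0_{\theta_*}$.
\item[(F3)] $\log D_n=o(\sqrt n)$.
\item[(F4)] There are a $C^\infty$ curve $(g_\varepsilon)_{0\le\varepsilon<1}$ in $L^\infty_{\rm loc}(I)$, an integer $c$, and a $C^\infty$ map $(\varepsilon,\theta)\mapsto S_\varepsilon(\theta)$ with $S_0(\theta_*)=\theta_*$, such that $g_\varepsilon E^n_\theta\subset E^{n+c}_{S_\varepsilon(\theta)}$ smoothly. For some $k\ge0$, the function $\partial_\varepsilon^kg_\varepsilon|_{\varepsilon=0}$ is nonconstant.
\end{itemize}

We comment on these conditions. By (F1) and (F2), the filter at time $n$ is described by $\theta$ and by $D_{c(y_0)+\dots+c(y_n)}$ coefficients. They are the linear counterparts of conditions (C1) and (C2-f) of Chaleyat-Maurel and Genon-Catalot (2006), in the case, met in all their examples, where prediction does not lengthen a mixture. Unlike (C1), condition (F1) lets an update split one component into several. Condition (F3) holds for every polynomial size.

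Condition (F4) asks for nontrivial updates which hardly move the parameter. \emph{When $p=0$ and the observations are informative, it follows from (F1)}: take $g_\varepsilon=f^y$. It also holds in the other classical models. One takes $g_\varepsilon=e^{\varepsilon x}$ for the Kalman filter, $g_\varepsilon=x^2e^{-\varepsilon x^2}$ for the scale perturbation of the radial Ornstein-Uhlenbeck process, and $g_\varepsilon=x$ for Poisson observations of the Cox-Ingersoll-Ross process.

Condition (F4) cannot simply be deleted, because a real parameter can store the data. Indeed, suppose that $y$ takes finitely many values. Let $\Theta$ be a disjoint union of intervals, one for each function obtained from $1$ by finitely many applications of $P$ and of the $f^y$, and let $h_0(\theta)$ be that function. Then (F1)--(F3) hold with $D_n=1$, whatever the signal.

\subsection{Darboux diffusions.}

Consider the three classical types, where $\alpha,\beta>0$:
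\begin{center}
\begin{tabular}{llll}
type & $I$ & $a_0(z)$ & $\pi_0(z)$\\ \hline
Hermite & $\R$ & $1$ & $e^{-z^2/2}$\\
Laguerre & $(0,\infty)$ & $z$ & $z^{\alpha-1}e^{-z}$\\
Jacobi & $(0,1)$ & $z(1-z)$ & $z^{\alpha-1}(1-z)^{\beta-1}$
\end{tabular}
\end{center}
A \emph{Darboux diffusion} has a generator of the form
$$
Lg=\kappa\,\pi^{-1}(a_0\pi g')',\qquad \kappa>0,\qquad \pi\propto\pi_0r^2 .
$$
Here $r$ is a real rational function whose set $Z$ of complex zeros and poles does not meet $\bar I$. Moreover, we require that \emph{for all $\zeta\in Z$ and $\lambda\in\C$, every solution of $Lg+\lambda g=0$ is meromorphic at $\zeta$}.

The next lemma, proved in the Appendix, makes this requirement usable. We write $\C((t))$ for the formal Laurent series and $\ord$ for the order at $t=0$.

\begin{lemma}\label{local}
Let $L=a\partial^2+b\partial$ with $a,b\in\C((t))$, $\ord a=0$ and $b/a=(1-\rho)/t+O(1)$. Let $\Lambda$ be the space of $g\in\C((t))$ such that $\inf_j\ord L^jg>-\infty$.
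\begin{enumerate}
\item Suppose that an $L$-invariant subspace of $\Lambda$ has elements of arbitrarily large even order and of arbitrarily large odd order. Then this subspace is $t$-adically dense in $\Lambda$, and $\rho$ is an odd integer. The space $\Lambda$ is closed, its set of orders is $2\N\cup(\rho+2\N)$, and
\begin{equation}\label{sandwich}
t^k\C[[t]]\subset\Lambda\subset t^{-k}\C[[t]]\qquad\text{for }k\ge|\rho| .
\end{equation}
For every $\lambda$, the equation $Lg+\lambda g=0$ has two independent solutions in $\C((t))$.
\item Conversely, if $\rho$ is odd and this last property holds, then $\Lambda$ satisfies the hypothesis of 1.
\end{enumerate}
\end{lemma}

For a Darboux diffusion and $\zeta\in Z$, we have $\rho=1-2\ord_\zeta r$. So the corresponding space $\Lambda_\zeta$ satisfies (\ref{sandwich}). Fix $k$ valid for all $\zeta\in Z$, and set
$$
q(z)=\prod_{\zeta\in Z}(z-\zeta)^k,\qquad
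{\cal S}=\{g\text{ entire}:\ g\Lambda_\zeta\subset\Lambda_\zeta\text{ for all }\zeta\in Z\}.
$$
The algebra ${\cal S}$ contains the constants and all entire multiples of $q^2$.

When all zeros and poles of $r$ are simple, everything is explicit. Put $\Sigma_\zeta=2\sum_{\zeta'\neq\zeta}\ord_{\zeta'}r/(\zeta-\zeta')$. A Frobenius expansion turns the requirement into
\begin{equation}\label{stieltjes}
(\log\pi_0)'(\zeta)+\Sigma_\zeta=0\ \text{ at each pole},\qquad
(\log a_0\pi_0)'(\zeta)+\Sigma_\zeta=0\ \text{ at each zero}.
\end{equation}
In this case ${\cal S}$ consists of the entire functions whose derivative vanishes at the poles of $r$.

\subsection{The main result.}

\begin{theo}\label{main}
\begin{enumerate}
\item If the model has a computable filter system, then, up to a smooth change of variable, the signal is a Darboux diffusion.
\item Every Darboux diffusion has informative observation laws for which there is a computable filter system with $D_n=D_0+n$. One may take $p=2,1,0$ for the Hermite, Laguerre and Jacobi types respectively.
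\item A model with informative observations satisfies (F1)--(F3) with $p=0$ if and only if, in a suitable variable $z$, the signal is a Darboux diffusion of Jacobi type and each $f^y$ is a polynomial belonging to ${\cal S}$. In that case there is a fixed sequence of laws $(\nu^i)$ such that the prediction filter given $y_0,\dots,y_n$ is a mixture, with nonnegative weights, of the $\nu^i$ with $i\le C+2\sum_{j\le n}\deg f^{y_j}$, where $C$ is a constant.
\end{enumerate}
\end{theo}

\begin{proof}
1. Let $U_n$ be the span of the derivatives $\partial_\theta^\gamma h_i(\theta_*)$ with $i<D_n$ and $|\gamma|\le n$. Its dimension is at most $(n+1)^pD_n$. Differentiating (F2) at $\theta_*$ gives $PU_n\subset U_n$. Let $\phi=\partial_\varepsilon^kg_\varepsilon|_{\varepsilon=0}$ be nonconstant. Differentiating (F4) at $(0,\theta_*)$ gives $\phi U_n\subset U_{n+c+k}$. So Proposition \ref{rigid} below applies.

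2. We use the system of Proposition \ref{system}. Let $\ell=1+z^2$ for the Hermite type and $\ell=1+z$ otherwise, and let $Q=q^2\ell$. For the Jacobi type, take Bernoulli observations with success probability $\eta Q(z)$, where $\eta>0$ is small.

For the other types, choose $d$ with $\deg\ell^d=\deg Q$, and $\eta>0$ with $\eta Q<\ell^d$ on $\bar I$. Observe $y=(j,v)$, where $j\in\N$ is geometric with parameter $\eta Q/\ell^d$ and, given $j$, $v$ is Gamma with shape $d(j+1)$ and rate $\ell$. Then
$$
f^y=\eta Q\,(\ell^d-\eta Q)^je^{-v\ell}\,\frac{v^{d(j+1)-1}}{(d(j+1)-1)!}\in{\cal S}.
$$
So (F1) holds, and (F4) holds with $g_\varepsilon=Qe^{-\varepsilon\ell}$.

3. Assume (F1)--(F3) with $p=0$. Apply Proposition \ref{rigid} with $U_n=E^n$ and $\phi$ any nonconstant $f^y$. The type and the variable $z$ found there depend only on the signal. Hence every $f^y$ is a polynomial in $z$ belonging to ${\cal S}$. For the Hermite and Laguerre types, a nonconstant $f^y$ would tend to $+\infty$ as $z\to+\infty$. By Fatou's lemma this contradicts $\int f_z(y)\mu(dy)=1$. The converse and the last assertion follow from Propositions \ref{system} and \ref{mixture}.
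\end{proof}

Part 3 has a consequence in which no filter system appears.

\begin{cor}
Suppose that the observations are informative and take finitely many values. Let $W_n$ be the span of all conditional densities of $x_k$, $k\ge0$, given at most $n$ of the observations $y_0,\dots,y_{k-1}$. For the models described in Theorem \ref{main}.3, $\dim W_n=O(n)$. For all other models, $\limsup n^{-1/2}\log\dim W_n>0$.
\end{cor}

\begin{proof}
The first assertion follows from Proposition \ref{system}. Suppose that $\log\dim W_n=o(\sqrt n)$. The operator $P$ is injective and preserves $W_n$, so $PW_n=W_n$. Since $Pf^yW_n\subset W_{n+1}$, we get $f^yW_n\subset W_{n+1}$. Thus (F1)--(F3) hold with $p=0$.
\end{proof}

\section{The signal must be a Darboux diffusion.}\label{nec}

\begin{prop}\label{rigid}
Let $U_0\subset U_1\subset\dots$ be finite-dimensional $P$-invariant subspaces of $L^2(\pi)$, with $1\in U_0$ and $\log\dim U_n=o(\sqrt n)$. Suppose that a real nonconstant function $\phi$ satisfies $\phi U_n\subset U_{n+c}$ for some $c$ and all $n$. Then, in a suitable variable $z$, the signal is a Darboux diffusion and $\phi$ is a polynomial belonging to ${\cal S}$.
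\end{prop}

\subsection{Notations.}

We work in the variable $s=\int dx/\sqrt a$, which ranges over an open interval $J$. Let $\psi^2$ be the stationary density of $s$, with $\psi>0$, and set $u=\psi'/\psi$ and $V=u'+u^2$. Then
$$
L=\partial^2+2u\partial=(\partial+u)^2-V=\psi^{-1}(\partial^2-V)\psi .
$$
Each $U_n$ is spanned by eigenfunctions of $P$, hence of $L$. In particular $\phi=\phi\cdot1$ is smooth.

Let ${\cal A}$ be the unital complex algebra of differential operators generated by $L$ and $\phi$, and let $M={\cal A}1$. Since the eigenvalues are simple, $M$ has an orthonormal basis of real eigenfunctions $e_i$, with $Le_i=-\lambda_ie_i$ and $e_0=1$. It has infinite dimension, because it contains all powers of $\phi$.

Join $i$ and $j$ by an edge if $\int\phi e_ie_j\psi^2\ne0$. This graph is locally finite and connected, and its ball of radius $n$ about $0$ has at most $\dim U_{cn}$ vertices. A nonzero ${\cal A}$-invariant subspace of $M$ contains some $e_i$, then its neighbours, and so equals $M$. Thus \emph{$M$ is a simple ${\cal A}$-module}.

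Let $R\subset M$ be the algebra of functions which, as multiplication operators, belong to ${\cal A}$. If $g,h\in R$, then $g'h'=\frac12[[L,g],h]\in R$. A direct expansion also gives
\begin{equation}\label{V}
[L,\phi]^2-2(\phi'^2L+L\phi'^2)=4\phi'^2V-2\phi'\phi'''-3\phi''^2\in R .
\end{equation}

\subsection{A counting argument.}

\begin{lemma}\label{count}
Every $g\in R$ is an exponential polynomial, that is, a finite combination of monomials $s^je^{\omega s}$ with $j\in\N$ and $\omega\in\C$.
\end{lemma}

\begin{proof}
Write $ge_i=\sum_jg_{ij}e_j$. Suppose first that there is a set $F$ of $N$ vertices such that
\begin{equation}\label{sparse}
\#\{(i,j):\ i\in F,\ g_{ij}\ne0\}<N^2/4 .
\end{equation}
There are at least $N^2/4$ pairs $(k,l)\in\N^2$ with $k+2l<N$. Hence some nonzero polynomial
$$
B(\lambda,\lambda')=\sum_{k+2l<N}b_{kl}(\lambda-\lambda')^k(-\lambda)^l
$$
vanishes at $(\lambda_i,\lambda_j)$ for all the pairs counted in (\ref{sparse}). The operator $T=\sum b_{kl}\ad_L^k(g)L^l$ has order less than $N$ and satisfies
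\begin{equation}\label{T}
Te_i=\sum_jB(\lambda_i,\lambda_j)g_{ij}e_j .
\end{equation}
So $T$ kills the $N$ functions $e_i$, $i\in F$, which are independent on every subinterval. Therefore $T=0$.

Now $\ad_L^k(g)=2^kg^{(k)}\partial^k+\text{lower order terms}$. Let $m$ be the largest value of $k+2l$ with $b_{kl}\neq0$. The coefficient of $\partial^m$ in $T$ gives $\sum_{k+2l=m}2^kb_{kl}\,g^{(k)}=0$. This is a nontrivial equation with constant coefficients, so $g$ is an exponential polynomial.

We next establish (\ref{sparse}) for $g=\phi$. Let $\sigma_n\ge1$ be the size of the sphere of radius $n$. For $k$ large, $\sigma_n<2^b$ for all $n\le3k$, with an integer $b=o(\sqrt k)$. Call $n$ \emph{good} if $\sigma_{n-1}$ and $\sigma_{n+1}$ are at most $2\sigma_n$. From a bad index we can move to an adjacent one whose sphere is more than twice as large. So each $n\in[k,2k]$ is within distance $b$ of a good index, and we obtain at least $k/(2b+1)$ good indices.

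Among them, some number $m\ge k/(b(2b+1))$ have $\sigma_n$ in the same interval $[2^j,2^{j+1})$. Let $F$ be the union of these spheres. Then $N\ge m2^j$, and each vertex of $F$ has fewer than $10\cdot2^j\le10N/m$ neighbours. Since $m\to\infty$ with $k$, (\ref{sparse}) holds for large $k$.

For $g=\phi$, (\ref{T}) and $T=0$ now show that $B(\lambda_i,\lambda_j)=0$ on \emph{every} edge. The polynomial $B(\lambda_i,\cdot)$ is nonzero for all but finitely many $i$, so the graph has bounded degree. Any $g\in R$ is a polynomial in $L$ and $\phi$, hence $g_{ij}=0$ when $i$ and $j$ are far apart. So (\ref{sparse}) holds for $g$ with any large enough $F$.
\end{proof}

Let $K_0$ be the fraction field of $R$, and let $K=K_0(\phi')$. Since $\phi'^2\in R$ and $g'\phi'\in R$ for $g\in R$, the field $K$ is stable under differentiation and $[K:K_0]\le2$. By (\ref{V}), $V\in K$. So $V$ is meromorphic on $\C$, with no pole in $J$.

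We do not yet know the nature of $u$. The next lemma allows us to replace it by a formal series.

\begin{lemma}\label{transfer}
Let $\K$ be a differential field containing $K$, and let $w\in\K$ satisfy $w'+w^2=V$. If $u\in K$, assume that $w=u$. Then there is a linear injection $\iota:M\to\K$ such that $\iota g=g$ for $g\in R$ and $\iota L=L_w\iota$, where $L_w=\partial^2+2w\partial$.
\end{lemma}

\begin{proof}
For $A,B\in K$, we have $(\partial+u)(A+Bu)=A'+BV+(A+B')u$, and the same identity holds with $w$ in place of $u$. Hence $M\subset K+Ku$. The map $\iota(A+Bu)=A+Bw$ is well defined and $K$-linear, and it intertwines $\partial+u$ with $\partial+w$. It is injective on $M$ because $M$ is simple and $\iota1=1$.
\end{proof}

Lemma \ref{riccati} in the Appendix provides a solution $w$ in each field $\K$ used below.

\subsection{Finite singular points.}

Call $s_0\in\C$ a \emph{centre} if all functions of $R$ are even about $s_0$.

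\begin{lemma}\label{dicho}
At any $s_0\in\C$, $V$ has at most a double pole. If all nonzero elements of $R$ have even order at $s_0$, then $s_0$ is a centre. Otherwise, for every $\lambda$, all solutions of $\chi''=(V-\lambda)\chi$ are meromorphic at $s_0$.
\end{lemma}

\begin{proof}
Let $t=s-s_0$ and $g=\phi-\phi(s_0)$. Apply Lemma \ref{transfer} with $\K=\C((t^{1/2}))$. Each element of $\iota M$ lies in a finite-dimensional $L_w$-invariant space, so the orders of its iterates under $L_w$ are bounded below.

Suppose that $\ord w=-k<-1$. Then $L_w$ lowers every nonzero order by exactly $k+1$, so all orders in $\iota M$ belong to $(k+1)\N$. But $g$ and $g'^2$ have orders $m$ and $2m-2$. So $k+1>2$ would divide $2$, which is impossible. Hence $V$ has at most a double pole, and we may take $w=\nu/t+O(1)$ in $\C((t))$.

Suppose that $R$ has an element of odd order. Multiplying it, and $1$, by powers of $g^2$, we see that $\iota M$ satisfies the hypothesis of Lemma \ref{local}.1, with $\rho=1-2\nu$. So $\nu$ is an integer and $\exp\int w\in\C((t))$. Therefore $\chi''=(V-\lambda)\chi$ has two independent solutions in $\C((t))$. They converge, since the singular point is regular.

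Suppose now that all orders in $R$, hence in $K_0$, are even. The element $v=g^2/g'^2$ of $K_0$ has order $2$. By successive subtraction, every element of $K_0$ is a Laurent series in $v$. In particular $v'^2=vG(v)$, where $G$ is a power series with $G(0)\ne0$. Integrating $dt=dv/\sqrt{vG(v)}$ shows that $t^2$ is a power series of order one in $v$. So $v$ is even in $t$, and $s_0$ is a centre.
\end{proof}

\begin{lemma}\label{ends}
A finite end $s_0$ of $J$ is a centre, and $u$ is meromorphic at $s_0$ and odd about it.
\end{lemma}

\begin{proof}
Let $t=|s-s_0|$. The function $\psi$ is a positive, square integrable solution of $\psi''=V\psi$ near a regular singular point. So $\psi\sim ct^\nu|\log t|^j$ with $j\in\{0,1\}$ and $\nu>-1/2$. Set
$$
{\cal G}g(t)=\int_0^t\psi^{-2}(\sigma)\int_0^\sigma\psi^2g\;d\sigma .
$$
If $g\sim t^m$ with $m\ge0$, then ${\cal G}g\sim c't^{m+2}$ with $c'\neq0$.

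The Volterra equation $e=1-\lambda_i{\cal G}e$ has a bounded solution near $0$, and $\psi^2e'=O(t\psi^2)$. The Wronskian $\psi^2(e_i'e-e_ie')$ is constant, and $\psi^2e_i'\to0$. If this constant were nonzero, we would have $|e_i|\ge c''/(t\psi^2)$ near $0$ with $c''>0$, which contradicts $e_i\psi\in L^2$. So $e_i$ is a nonzero multiple of $e$.

It follows that $g=g(0)+{\cal G}Lg$ for all $g\in M$. If $g\ne0$, there is a least $j$ with $L^jg(0)\ne0$, because the $\lambda_i$ are distinct and $e_i(0)\ne0$. Then $g$ is equivalent to a nonzero multiple of $t^{2j}$. In particular all orders in $R$ are even, and $s_0$ is a centre.

The functions $\phi-\phi(s_0)$ and $\phi'^2$ have orders $2k$ and $4k-2$ for some $k$. So $R$ has elements of every large even order. Multiply $g\in M$ by a high power of $\phi-\phi(s_0)$, and subtract elements of $R$ successively. The remainders stay in $M$, so $g$ has an asymptotic expansion in even powers of $t$.

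For $g=L\phi=\phi''+2u\phi'$, this shows that $u$ has an expansion in odd powers. Hence $t^{-\nu}\psi$ has an expansion in even powers. This expansion must coincide with the convergent Frobenius expansion of $\psi$, which proves the lemma.
\end{proof}

\subsection{Behaviour at infinity.}

\begin{lemma}\label{infty}
One of the following holds.
\begin{itemize}
\item[(P)] $R\subset\C[s]$, and $u$ is rational with $u\sim-cs$ at infinity, for some $c>0$.
\item[(T)] $R$ consists of trigonometric polynomials $\sum c_\omega e^{i\omega s}$ with real $\omega$. There is a real $V_\infty\le0$ such that $V-V_\infty$ tends to $0$ exponentially as $|\operatorname{Im}s|\to\infty$, uniformly in $\operatorname{Re}s$.
\end{itemize}
\end{lemma}

\begin{proof}
Let ${\bf k}=\C((s^{-1/2}))$. Suppose first that $R\subset\C[s]$, and use Lemma \ref{transfer} with $\K={\bf k}$. Since $\phi\in\iota M$, some $\iota e_i$ has degree $j>0$. Leading terms in $L_w\iota e_i=-\lambda_i\iota e_i$ give $w\sim-cs$ with $c=\lambda_i/2j>0$. So $V\sim c^2s^2$. If $u\notin K$, we could have chosen the solution $w\sim+cs$, which this argument excludes. Hence $u=w\in K\subset\C(s)$, and (P) holds.

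Suppose now that some $g_0\in R$ has a nonzero frequency. Order $\C$ lexicographically with respect to a real basis, so that this frequency is positive. Let $\K$ be the field of formal series $\sum c_\omega(s)e^{\omega s}$, with $c_\omega\in{\bf k}$ and reverse well-ordered support. Monomials $s^je^{\omega s}$ are compared first by $\omega$ and then by $j$, and the symbols $\sim$ and $o$ refer to this order.

Let $e=\iota e_i$ have leading monomial $s^je^{\omega s}$. If $\omega\ne0$, then $e'\sim\omega e$ and $e''\sim\omega^2e$. This happens for some $i$, since $g_0\in\iota M$. The equation $L_we=-\lambda_ie$ then forces $w=w_\infty+o(1)$ with $w_\infty\in\C$. Consequently, for every $i$,
\begin{equation}\label{eig}
\lambda_i=-\omega(\omega+2w_\infty).
\end{equation}
So distinct eigenfunctions have distinct leading frequencies. Therefore the leading monomial of any nonzero element of $\iota M$ is that of an eigenfunction.

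Let $w_0$ and $A$ be the coefficients of $e^{0s}$ in $w$ and of $e^{\omega s}$ in $e$. They satisfy
$$
A''+2(\omega+w_0)A'+2\omega(w_0-w_\infty)A=0 .
$$
Taking $\omega\ne0$, we find that $w_0=w_\infty+w_1/s+o(1/s)$ for some $w_1\in\C$, and that
\begin{equation}\label{power}
(\omega+w_\infty)j+\omega w_1=0 .
\end{equation}

Let $g\in R$ have leading monomial $s^je^{\omega s}$ with $\omega\ne0$. By considering $g^k$, we may replace $(j,\omega)$ by $(kj,k\omega)$ in (\ref{eig}) and (\ref{power}), for every $k\ge1$. As all eigenvalues $\lambda_i$ are nonnegative, $\omega$ and $w_\infty$ are purely imaginary. By (\ref{power}), $j=0$. If $g$ has leading frequency $0$, we apply this to $gg_0$.

Thus all leading monomials in $R$, and so in $K_0$, are of the form $e^{i\omega s}$ with $\omega$ real. The same holds in $K$, because $[K:K_0]\le2$. Every monomial occurring in some $g\in R$ is a linear combination of derivatives of $g$, so it lies in $K$. Hence $R$ consists of trigonometric polynomials.

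By (\ref{V}), $V$ is a quotient of trigonometric polynomials, and $V=w'+w^2=w_\infty^2+o(1)$. This gives the stated convergence in one half-plane, with $V_\infty=w_\infty^2\le0$. It holds in the other by conjugation.
\end{proof}

In both cases \emph{all centres are real}. Indeed, if $s_0$ is a centre, then $\phi$ is also even about $\bar s_0$, and $\phi$ has no nonzero imaginary period. By Lemma \ref{dicho}, the solutions of $\chi''=(V-\lambda)\chi$ are therefore meromorphic at every nonreal point.

\begin{lemma}\label{bounded}
In case (T), the interval $J$ is bounded.
\end{lemma}

\begin{proof}
Suppose, say, that $J\supset[\xi,\infty)$. We may assume that $\phi'$ has no zero on the line $\operatorname{Re}s=\xi$. Let $\chi=\psi e_i$ with $i\ne0$. This function is square integrable on $J$ and extends meromorphically to the strip $J+i\R$.

Recall that $\phi'^2V$ is a trigonometric polynomial. By Dirichlet's approximation theorem, there are $t_n\to+\infty$ such that $V(\cdot+t_n)\to V$ locally uniformly off the zeros of $\phi'$. Since $\chi\in L^2$, we get $(\chi,\chi')(\xi+t_n)\to0$. Integrating the equation along vertical segments, we obtain
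\begin{equation}\label{decay}
(\chi,\chi')(\xi+t_n+iv)\to0\qquad\text{for each fixed }v>0 .
\end{equation}

Let $k=\sqrt{\lambda_i-V_\infty}>0$. For $\operatorname{Im}s$ large, we can solve by iteration
$$
m(s)=1+\int_s^{s+i\infty}\frac{e^{2ik(\sigma-s)}-1}{2ik}\,(V(\sigma)-V_\infty)\,m(\sigma)\,d\sigma .
$$
Then $\chi_+=e^{iks}m$ solves the same equation as $\chi$. On a high enough horizontal line, $\chi_+$ and $\chi_+'$ are bounded and $|\chi_+|$ is bounded below. By (\ref{decay}), the constant Wronskian of $\chi$ and $\chi_+$ is zero, so $\chi$ is a multiple of $\chi_+$. By (\ref{decay}) again, $\chi=0$, a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{rigid}.}

At a nonreal point $\psi$ is meromorphic, so $u$ has at most a simple pole there, with integer residue.

In case (P), a nonconstant polynomial is even about at most one point. So $J$ has at most one finite end, by Lemma \ref{ends}. If $J=\R$, integrating $u$ gives $\psi=e^{-cs^2/2+c's}r(s)$, with $r$ rational and without real zero or pole. This is the Hermite type, with $z$ affine in $s$.

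If $J$ is a half-line, say $(0,\infty)$, then $u$ is odd and $\phi$ is even. Hence $\psi=s^\nu e^{-cs^2/2}r(cs^2)$ with $\nu>-1/2$. This is the Laguerre type, with $z=cs^2$.

In case (T), we may assume that $J=(0,l)$. Let $z=(1-\cos\omega s)/2$, where $\cos\omega s$ has least period $2l$. Both ends are centres, so $R\subset\C[z]$, and $V$ is rational in $z$ and bounded at infinity. The function $u$ is meromorphic on the closed strip $0\le\operatorname{Re}s\le l$ and odd about $0$ and $l$. By reflection, $\partial_z\log\psi=u/z'$ is a meromorphic function of $z\in\C$.

In the variable $z$, the equation $\psi''=V\psi$ has a regular singular point at infinity. Since $\partial_z\log\psi$ is single valued, $\psi$ is an eigenvector of the monodromy there. Hence $\partial_z\log\psi$ is rational and $O(1/z)$. Its poles are simple, and those other than $0$ and $1$ have integer residues. As $z'^2=\omega^2z(1-z)$, this is the Jacobi type.

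In all three cases, each $\zeta\in Z$ comes from a nonreal $s_0$, near which $z$ is a local coordinate. So all solutions of $Lg+\lambda g=0$ are meromorphic at $\zeta$, and the signal is a Darboux diffusion.

Finally, $\phi$ is a polynomial in $z$, and $M\subset\C(z)$. Since $s_0$ is not a centre, $R$ has an element of odd order there. By Lemma \ref{local}.1, $M$ is dense in $\Lambda_\zeta$. Hence $\phi\Lambda_\zeta\subset\Lambda_\zeta$, that is, $\phi\in{\cal S}$. \qed

\section{The filters of a Darboux diffusion.}\label{suf}

Define $\Phi_\theta$ and $\Theta$ as follows.
\begin{itemize}
\item Jacobi type: $\Phi=0$ and $p=0$.
\item Laguerre type: $\Phi_\theta=-\theta z$, with $\theta>-1/2$.
\item Hermite type: $\Phi_\theta=\theta_1z-\theta_2z^2$, with $\theta_1\in\R$ and $\theta_2>-1/4$.
\end{itemize}
Let $E^n_\theta$ be the space of functions $g=e^{\Phi_\theta}A/q$, where $A$ is a real polynomial of degree at most $2\deg q+n$, and the germ of $g$ at each $\zeta\in Z$ belongs to $\Lambda_\zeta$.

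\begin{prop}\label{system}
These spaces satisfy (F2) with $\theta_*=0$, and $D_n=D_0+n$. If $f\in{\cal S}$ is the product of $e^{\Phi_{\theta'}}$ and a real polynomial of degree $c$, and if $\theta+\theta'\in\Theta$, then $fE^n_\theta\subset E^{n+c}_{\theta+\theta'}$.
\end{prop}

\begin{proof}
By (\ref{sandwich}), membership of $\Lambda_\zeta$ is a linear condition on the Laurent coefficients of orders $-k,\dots,k-1$. By Hermite interpolation, each choice of these coefficients on $Z$ is realized by exactly one $A$ of degree less than $2\deg q$. Take a fixed basis of the admissible choices which are invariant under conjugation, and add the functions $e^{\Phi_\theta}qz^j$, $0\le j\le n$. This gives a basis of $E^n_\theta$ depending smoothly on $\theta$. Its elements are in the domain of $L$, and $1\in E^0_0$. The assertion on $f$ follows from the definition of ${\cal S}$.

Let $\theta(t)$ solve $\partial_t\Phi=\kappa(a_0\Phi'^2-z\Phi')$ modulo constants. For the Laguerre type this reads $\dot\theta=-\kappa\theta(1+\theta)$. For the Hermite type it reads
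$$
\dot\theta_1=-\kappa(1+4\theta_2)\theta_1,\qquad \dot\theta_2=-2\kappa\theta_2(1+2\theta_2).
$$
These flows preserve $\Theta$ and fix $0$.

Let $g_t\in E^n_{\theta(t)}$ be smooth in $t$. We claim that $(L-\partial_t)g_t\in E^n_{\theta(t)}$. The germs of this function lie in the $\Lambda_\zeta$, which are $L$-invariant and independent of $t$, and it has no pole outside $Z$. It remains to check the degree. The drift is $O(z)$, $-\kappa z+O(1)$ and $-\kappa z+O(1/z)$ for the Jacobi, Laguerre and Hermite types respectively. Hence, as $z\to\infty$,
$$
e^{-\Phi}(L-\partial_t)g_t=\bigl(\kappa(a_0\Phi'^2-z\Phi')-\partial_t\Phi\bigr)\frac Aq+O(z^{n+\deg q})=O(z^{n+\deg q}),
$$
which proves the claim.

Thus $\partial_tg_t=Lg_t$ is a linear system of $D_n$ ordinary differential equations for the coordinates of $g_t$. Its solution is a $C^1$ curve in $L^2(\pi)$ lying in the domain of $L$. So $g_t=e^{tL}g_0$, and (F2) holds with $\tau(\theta)=\theta(\Delta)$.
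\end{proof}

The coordinates in this basis may be negative. For the Jacobi type this can always be avoided. The proof is in the Appendix.

\begin{prop}\label{mixture}
For the Jacobi type, there are a constant $C$ and a sequence of laws $(\nu^i)$ with the following property. If $h\in E^n$ is a probability density with respect to $\pi$, then $Ph$ is the density of a mixture of $\nu^0,\dots,\nu^{2n+C}$.
\end{prop}

\section{A deformed Cox-Ingersoll-Ross diffusion with Gamma observations.}\label{ex}

Fix $\alpha>0$, and consider on $(0,\infty)$ the diffusion
$$
dX_t=\Bigl(\alpha+1-X_t-\frac{2X_t}{(X_t+\alpha)(X_t+\alpha+1)}\Bigr)dt+\sqrt{2X_t}\,dW_t .
$$
Here $\pi_0=z^\alpha e^{-z}$ and $r=(z+\alpha+1)/(z+\alpha)$, and (\ref{stieltjes}) holds. This is the Darboux diffusion attached to the $X_1$-Laguerre polynomials.

It is not a classical diffusion in another variable. Indeed, a change of variable leaves the potential $V$ unchanged, up to $s\mapsto\pm s+c$. A pole of $r$ gives a nonreal pole of $V$, whereas the classical potentials have only real poles.

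Given $x_n=z$, let $y_n$ be Gamma with shape $2$ and rate $z+\alpha$:
$$
f_z(y)=y(z+\alpha)^2e^{-y(z+\alpha)} .
$$
For $i\in\N$ and $\sigma\ge1$, put $m=\alpha\sigma+i$ and
$$
N_i(\sigma)=\frac{\Gamma(\alpha+i+1)(m+\sigma)}{\sigma^{\alpha+i+1}},\qquad
\nu^i_\sigma(dz)=\frac{z^{\alpha+i}e^{-\sigma z}}{N_i(\sigma)}\,\frac{(z+\alpha+1)(\alpha(m+1)+mz)}{(z+\alpha)^2}\,dz .
$$
Integrating the term in $(z+\alpha)^{-2}$ by parts shows that $\nu^i_\sigma$ is a probability. The stationary law is $\nu^0_1$.

\begin{prop}
\begin{enumerate}
\item Put $m'=m+\alpha y$ and
$$
a_0=\alpha^2\frac{m+1}{m'+1},\qquad a_1=\alpha\frac{(2m+1)(m'+2)-m}{(m'+1)(m'+2)},\qquad a_2=\frac m{m'+2}.
$$
These numbers are positive, and
$$
f_z(y)\,\nu^i_\sigma(dz)=ye^{-\alpha y}\sum_{j=0}^2a_j\,\frac{N_{i+j}(\sigma+y)}{N_i(\sigma)}\;\nu^{i+j}_{\sigma+y}(dz).
$$
\item Let $\sigma_t=\sigma/(\sigma+(1-\sigma)e^{-t})$. Then $\nu^i_\sigma P=\sum_{j\le i}p_{ij}\,\nu^j_{\sigma_\Delta}$, where $p_{ij}$ is the transition probability over $[0,\Delta]$ of the pure death process which jumps from $i$ to $i-1$ at rate $d(i,\sigma_t)$, with
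$$
d(i,\sigma)=i\sigma\Bigl(1+\frac{\sigma-1}{m(m+\sigma)}\Bigr).
$$
\end{enumerate}
\end{prop}

\begin{proof}
Part 1 is the polynomial identity
$$
(z+\alpha)^2\bigl(\alpha(m+1)+mz\bigr)=\sum_{j=0}^2a_jz^j\bigl(\alpha(m'+j+1)+(m'+j)z\bigr).
$$
For part 2, let $h_i=e^{(1-\sigma)z}z^i(\alpha(m+1)+mz)/(z+\alpha+1)$, evaluated at $\sigma=\sigma_t$. Using $\dot\sigma=\sigma(1-\sigma)$, differentiation gives
$$
(L-\partial_t)h_i=i(i+\alpha)\frac{m+1}m\,h_{i-1}+\Bigl((1-2\sigma)i+(\sigma-1)\bigl(\tfrac{\alpha\sigma}m-\alpha-1\bigr)\Bigr)h_i .
$$
The density of $\nu^i_\sigma$ with respect to $\pi$ is $H_i=N_0(1)h_i/N_i(\sigma)$. For these functions the identity becomes
$$
(L-\partial_t)H_i=d(i,\sigma_t)(H_{i-1}-H_i).
$$
So $\sum_jp_j(t)H_j$ solves $\partial_tg=Lg$ when the $p_j(t)$ solve the forward equations of the death process. We conclude as in Proposition \ref{system}.
\end{proof}

\noindent{\bf Remarks.}
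\begin{enumerate}
\item After $n$ observations, the filter is a mixture of at most $2n+1$ components. Taking total masses in part 1 gives the predictive density of the next observation, hence the exact likelihood. An update splits each component into three, which condition (C1) does not allow.
\item For an example of Jacobi type, take $A,B>0$ with $A\ne B$. Put $\pi_0=z^A(1-z)^B$, $\zeta=A/(A-B)$, $\zeta'=(A+1)/(A-B)$ and $r=(z-\zeta')/(z-\zeta)$. Then (\ref{stieltjes}) holds. A polynomial $f^y$ is admissible exactly when its derivative vanishes at $\zeta$. Bernoulli observations with success probability $\eta(z-\zeta)^2$ are an instance.
\end{enumerate}

\section{Concluding remarks.}\label{concl}

Theorem \ref{main} identifies the signals under conditions (F1)--(F4), and the whole model when $p=0$. Several questions remain open.

We do not know whether (F3) can be replaced by the mere finiteness of the $D_n$. It is used only to obtain (\ref{sparse}), and any other proof of that inequality would remove it. When $p\ge1$, some condition like (F4) is unavoidable, but a weaker one may suffice, and we have not described all admissible observation laws. For the Hermite and Laguerre types, nonnegative weights have been obtained here only in the example of Section \ref{ex}. Finally, transient and multidimensional signals are not covered.

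\section{Appendix}

\subsection{Proof of Lemma \ref{local}.}

We have $Lt^m=a(0)m(m-\rho)t^{m-2}+\dots$. So $L$ lowers the order by exactly $2$, unless the order is $0$ or $\rho$. Hence all orders in $\Lambda$ belong to ${\cal O}=2\N\cup(\rho+2\N)$. In particular they have a common lower bound, and $\Lambda$ is closed.

1. Descending from large odd and even orders shows that $\rho$ is odd, and that the subspace has elements $g_m$ of every order $m\in{\cal O}$. Successive approximation gives its density in $\Lambda$ and (\ref{sandwich}).

For $m\in{\cal O}$, the series $(L+\lambda)g_{m+2}$ has order exactly $m$. So $L+\lambda$ maps the closed span of the $g_m$ with $m\notin\{0,\rho\}$ bijectively onto $\Lambda$. This span has codimension $2$ in $\Lambda$, so the kernel of $L+\lambda$ has dimension $2$.

2. The sum of the solution spaces for $N$ distinct values of $\lambda$ is a subspace of $\Lambda$ of dimension $2N$. It therefore has $2N$ distinct orders. If one of its elements $g$ has order $2j$ or $\rho+2j$, then $g,Lg,\dots,L^jg$ are independent, so $j<N$. Hence the orders $2N-2$ and $\rho+2N-2$ both occur. \qed

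\subsection{Formal solutions of the Riccati equation.}

\begin{lemma}\label{riccati}
The equation $w'+w^2=V$ has a solution in each of the following cases.
\begin{enumerate}
\item In $\C((t^{1/2}))$, if $V\in\C((t))$. If $\ord V\ge-2$, there is one in $t^{-1}\C[[t]]$.
\item In ${\bf k}=\C((s^{-1/2}))$, if $V\in\C(s)$. Unless $V=O(s^{-2})$, there is one equivalent to either square root of $V$.
\item In the field $\K$ of the proof of Lemma \ref{infty}, if $V$ is a quotient of exponential polynomials.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider cases 1 and 2. If the singular point is regular, take the logarithmic derivative of a Frobenius solution free of logarithms. Otherwise $w'$ is negligible compared with $w^2$ when $w\sim\pm\sqrt V$, and the coefficients are determined recursively.

In case 3, write $V=\sum V_\omega e^{\omega s}$ with $V_\omega\in\C(s)$, and let $\gamma$ be the leading frequency. All series below are supported in a translate of a monoid generated by finitely many negative frequencies, so the recursions are well founded.

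If $\gamma>0$, start from $\sqrt{V_\gamma}\,e^{\gamma s/2}$. Each further coefficient is obtained by dividing known terms by $2\sqrt{V_\gamma}$.

If $\gamma\le0$, first solve $w_0'+w_0^2=V_0$ in ${\bf k}$. If $w_0$ has a finite nonzero limit, choose its sign so that this limit is negative for the order on $\C$. For $\omega<0$, the coefficient $w_\omega$ must satisfy an equation
$$
w_\omega'+(\omega+2w_0)w_\omega=\text{known terms}.
$$
By our choice, $\omega+2w_0$ has nonnegative degree. So this equation is solvable in ${\bf k}$.
\end{proof}

\subsection{Proof of Proposition \ref{mixture}.}

The spaces $E^n$ are $L$-invariant. Their union contains $q\R[z]$, so it is dense in $L^2(\pi)$. Let $e_0=1,e_1,\dots$ be an orthonormal basis of eigenfunctions whose first $D_n$ elements span $E^n$. Comparing leading coefficients gives $\lambda_j\sim\kappa j^2$. Since $qe_j$ is a polynomial of degree $j+O(1)$, the Nikolskii inequality for Jacobi weights bounds the supremum norm $\|e_j\|$ on $[0,1]$ by a polynomial in $j$.

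The transition density with respect to $\pi$ is therefore continuous on $[0,1]^2$ at all positive times. It is positive in the interior, hence everywhere by the Chapman-Kolmogorov equation. Let $2\delta>0$ be its minimum at time $\Delta$.

Write $Ph=1+\sum_{1\le j<D_n}c_je_j$. Then $Ph\ge2\delta$ and $|c_j|\le e^{-\lambda_j\Delta}\|e_j\|$. Choose $j_0$ such that $\sum_{j>j_0}e^{-\lambda_j\Delta}\|e_j\|^2\le\delta/2$. We have
$$
Ph=g_0+\sum_{j_0<j<D_n}|c_j|\,\|e_j\|\Bigl(1+\operatorname{sign}(c_j)\frac{e_j}{\|e_j\|}\Bigr),
$$
where $g_0\ge\delta$ is a combination of $e_0,\dots,e_{j_0}$ with bounded coefficients.

Thus $g_0$ lies in a fixed compact subset of the open cone of positive functions in a finite-dimensional space. This subset is contained in the convex hull of finitely many positive functions. We take for the densities of the $\nu^i$ these functions, normalized, followed by the functions $1\pm e_j/\|e_j\|$, $j>j_0$. \qed

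\end{document}
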